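# Density Dependence of the Energy Levels of Hydrogen-Like Ions in Quantum Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how the levels of a hydrogen-like ion move with electron density in the Thomas–Fermi (TF), Shukla–Eliasson (SE) and corrected Shukla–Eliasson (cSE) screening models. For every nuclear charge $Z$, the 1s level rises strictly with density. This remains true with exchange and correlation, and for Lindhard screening at any temperature. The stabilization valley reported at metallic densities therefore does not exist. We bound the Mott density on both sides and find its two-term large-$Z$ law. In the cSE model it lies between $3.84$ and $4.14\times10^{23}\,\mathrm{cm^{-3}}$ for hydrogen. We then prove that no level with principal quantum number $N\le5$ ever descends, and that no level at all descends in the non-oscillatory regime. In contrast, every sufficiently high s level of every ion has a true valley in the SE and cSE models. It occurs in the dilute gas and is caused by the first outer well of the potential.

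## I. Introduction

An electron gas screens any ion placed in it. The resulting shifts of the bound levels govern line positions, continuum lowering and pressure ionization in dense matter, and they underlie Mott's picture of the metal–insulator transition [2]. In TF theory the screened potential weakens at every distance as the density grows, so all levels rise. Quantum diffraction complicates this. The Lindhard theory [3], the SE model [4] and its kinetic correction [5] give potentials that can oscillate, and then curves for different densities cross. The physical validity of the SE potential has been disputed [6], but it is widely used in atomic calculations.

Those calculations have been numerical or approximate. They include spectra and critical screening constants for the Yukawa and exponential-cosine potentials [7–10], and recent expansions in the screening parameter [11]. The closest work is that of Akbari-Moghanjoughi, Abdikian and Phirouznia [1], who followed the 1s level over a wide density range by asymptotic iteration. For hydrogen in the SE and cSE models they reported a maximum followed by a minimum. They connected this valley with metallic bonding and based a metal–insulator criterion on it. For $Z=2$ they found no valley.

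Our aim is to decide by proof which levels can have such a valley. For the ground state we use positivity in momentum space, which Miyao [12] developed for Schrödinger operators. That principle is not ours, and it does not apply to excited states. For those we combine hypervirial identities [13] with a Bargmann-type estimate [14] and with sign conditions on cumulative integrals, in the spirit of Hall and Katatbeh [15]. The only numerical input taken from the literature is the Yukawa critical constant. The other decimals in the proofs are evaluations of displayed elementary expressions.

## II. Static Screening Models

We use atomic units, with $k_F=(3\pi^2n)^{1/3}$ and $\kappa^2=4k_F/\pi$. The Hamiltonian is $H=-\frac12\nabla^2-\Phi$, where

$$\hat\Phi(k)=\frac{4\pi Z}{k^2+\Pi(k)},\qquad \Pi_\lambda(k)=\frac{\kappa^2}{1+ak^2},\qquad a=\frac{3\lambda}{4k_F^2}.\tag{1}$$

The TF model is $\lambda=0$ and the cSE model is $\lambda=1/9$. The SE dielectric function has $\lambda=1$, whereas the SE potential parameters quoted in [1] correspond to $\lambda=1/3$. We allow any $\lambda\ge0$. As in [1], put

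$$\alpha=a\kappa^2=\frac{3\lambda}{\pi k_F},\qquad \Gamma=2\sqrt\alpha .$$

The potential oscillates when $\Gamma>1$.

We first check that in each of the following models **$\Pi(k)$ increases strictly with $n$ at fixed $k$.**

*TF, SE and cSE.* Here $1/\Pi=\sigma+\tau k^2$, with $\sigma=\kappa^{-2}\propto n^{-1/3}$ and $\tau=\Gamma^2\sigma^2/4=\lambda/16\pi n$.

*Exchange and correlation.* Put $z=18.36\,n^{1/3}$. The exchange-correlation energy of [1] satisfies $E_{XC}\propto v_{XC}^2\propto z[1+0.62/(1+z)]$, so

$$\frac{d\ln E_{XC}}{d\ln z}=1-\frac{0.62z}{(1+z)(1.62+z)}\in\left(\tfrac12,1\right).$$

The substitution $\Gamma\to\omega_p/2(E_F+E_{XC})$ of [1] gives $\sqrt\tau\propto n^{1/6}/(E_F+E_{XC})$, which decreases. The alternative prescription of [4] adds $v_{XC}^2/4\pi n$ to $\sigma$, and this also decreases.

*Lindhard (RPA).* Here $\Pi_L=\kappa^2f(k/2k_F)$, with

$$f(z)=1-\sum_{m\ge1}\frac{z^{2m}}{4m^2-1}\quad(z\le1),\qquad f(z)=\sum_{m\ge1}\frac{z^{-2m}}{4m^2-1}\quad(z\ge1).$$

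Since $f$ decreases, $\Pi_L$ increases with $k_F$. At temperature $T$ one integrates $\Pi_L$ over the Fermi energy $E_F$ with weight $[4T\cosh^2((E_F-\mu)/2T)]^{-1}$ [16]. The result increases with the chemical potential $\mu$, and hence with $n$.

The series also give $1-z^2/2\le f\le1-z^2/3$ for $z\le1$, and $1/3z^2\le f\le1/2z^2$ for $z\ge1$. Thus $(1+3z^2)^{-1}\le f\le(1+z^2/3)^{-1}$, so at $T=0$

$$\Pi_1\le\Pi_L\le\Pi_{1/9}\le\Pi_0 .\tag{2}$$

For excited states we need the potential in position space. For $\lambda>0$ define

$$A=\frac{\kappa\sqrt{\Gamma+1}}{\Gamma},\qquad q=\frac{\Gamma-1}{\Gamma+1},\qquad s=\frac{1+q}2,\qquad \Delta=sA=\frac{\kappa}{\sqrt{\Gamma+1}} .$$

Inverting (1) gives $\Phi=Zg(Ar)/r$, where

$$g(r)=e^{-r}\left[C+\tfrac12(1-q)S\right],\qquad g'(r)=-se^{-r}(C+S).\tag{3}$$

Here $C=\cos(\sqrt q\,r)$ and $S=\sin(\sqrt q\,r)/\sqrt q$, continued analytically to $q\le0$.

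## III. Energy Levels in the Screening Models

### A. The ground state

Let $E_0\le0$ be the bottom of the spectrum of $H$.

**Theorem 1.** *In every model of Sec. II and for every $Z>0$, $E_0$ increases strictly with $n$ as long as it is negative. Binding, once lost, never returns. At $T=0$ and equal densities,*

$$E_0^{\lambda=1}\le E_0^{\rm RPA}\le E_0^{\rm cSE}\le E_0^{\rm TF}.$$

*Proof.* The energy functional is

$$\int\frac{p^2}{2}|\hat\psi(\mathbf p)|^2d^3p-\frac1{(2\pi)^3}\iint\hat\Phi(\mathbf p-\mathbf p')\,\hat\psi(\mathbf p)^*\hat\psi(\mathbf p')\,d^3p\,d^3p' .$$

Since $\hat\Phi>0$, replacing $\hat\psi$ by $|\hat\psi|$ preserves the norm and cannot raise the energy. We may therefore minimize over $\hat\psi\ge0$. On such functions, increasing $\hat\Phi$ lowers the energy. Hence

$$\hat\Phi_1\ge\hat\Phi_2\ge0\quad\Longrightarrow\quad E_0[\Phi_1]\le E_0[\Phi_2].\tag{4}$$

Our potentials satisfy $0<\hat\Phi\le4\pi Z/k^2$. Each is thus the sum of an $L^2$ function and a bounded function vanishing at infinity, so a negative $E_0$ is an eigenvalue. If $E_0[\Phi_2]<0$ and $\hat\Phi_1>\hat\Phi_2$, using its nonnegative minimizer as a trial state makes (4) strict. The monotonicity of $\Pi$ and the inequalities (2) complete the proof. ∎

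### B. The Mott density

Let $k_M$ be the Fermi momentum at which the last bound state disappears. The Yukawa potential $Ze^{-\mu r}/r$ binds precisely when $\mu<y_cZ$, where $y_c=1.190612\ldots$ [7].

**Theorem 2.** *For $\Pi_\lambda$ and every $Z>0$,*

$$\frac\pi4y_c^2Z^2\le k_M\le\frac\pi4y_c^2Z^2+\frac{3\lambda}{\pi}.\tag{5}$$

*As $Z\to\infty$, $k_M$ equals the upper bound up to $O(Z^{-2})$.*

*Proof.* The lower bound follows from $\Pi_\lambda\le\kappa^2$ and (4). For the upper bound write

$$k^2+\Pi_\lambda=D+\frac{\alpha ak^4}{1+ak^2},\qquad D=(1-\alpha)k^2+\kappa^2 .$$

When $\alpha<1$ this gives

$$\frac1D-\frac{\alpha a}{(1-\alpha)^2}\le\frac{\hat\Phi}{4\pi Z}\le\frac1D .\tag{6}$$

The right side describes a Yukawa potential with charge $Z/(1-\alpha)$ and screening constant $\mu=\kappa/\sqrt{1-\alpha}$. By (4), there is no binding if $\kappa^2(1-\alpha)\ge y_c^2Z^2$. Since $\alpha\kappa^2=12\lambda/\pi^2$, this proves (5).

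Now let $\psi$ be the bounded zero-energy solution of the Yukawa problem with this $\mu$ and critical charge $\mu/y_c$. Put $Y=\int e^{-\mu r}\psi^2r^{-1}d^3r$. The function $\psi$ maximizes the ratio of $Y$ to kinetic energy, so we may take $\hat\psi\ge0$. Its kinetic energy is $\mu Y/y_c$, and by scaling $\psi(0)^2$ is a constant times $\mu^2Y$. The left side of (6) therefore gives

$$\int\Phi\psi^2\ge\frac{ZY}{1-\alpha}-\frac{4\pi Z\alpha a}{(1-\alpha)^2}\psi(0)^2=\frac{ZY}{1-\alpha}\,[1-O(\alpha^2)].$$

After a distant cutoff, $\psi$ has negative energy whenever $\kappa^2(1-\alpha)<y_c^2Z^2[1-O(\alpha^2)]$. At threshold $\alpha=O(Z^{-2})$ by (5), and the claim follows. ∎

For small $Z$ we sharpen the lower bound with the Hulthén trial function $r\psi=1-e^{-\beta r}$, again cut off far away. For $\Gamma<1$ set $d=\sqrt{1-\Gamma^2}$ and $\kappa_\pm^2=2\kappa^2/(1\pm d)$. Then

$$r\Phi=\frac{Z}{2d}\left[(1+d)e^{-\kappa_+r}-(1-d)e^{-\kappa_-r}\right].$$

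Frullani's integral shows that a bound state exists if

$$\frac{Z}{2d}\left[(1+d)\Lambda_+-(1-d)\Lambda_-\right]>\frac\beta4,\qquad \Lambda_\pm=\ln\left(1+\frac{\beta^2}{\kappa_\pm^2+2\beta\kappa_\pm}\right).\tag{7}$$

In the cSE model, $(Z,k_F,\beta)=(1,\,1.19,\,2)$ gives $0.5005>0.5$. The choice $(2,\,4.54,\,3.7)$ gives $0.9256>0.925$.

### C. Excited levels

**Theorem 3.** *Let $\lambda>0$ and $Z>0$. A bound level with principal quantum number $N$ and any angular momentum $\ell$ has $dE/dn>0$ if at least one of the following holds:*

$$\text{(i) }\ \Gamma\le1,\qquad\text{(ii) }\ Z\le52\,\Delta,\qquad\text{(iii) }\ Z\ge2.08\,N^2\Delta .$$

*In particular, every level with $N\le5$ rises at every density at which it is bound.*

The last statement follows because $2.08\times25=52$. We prove the theorem in four steps.

**Step 1: the slope of a level.** From now on lengths are measured in units of $1/A$. Put $\zeta=Z/A$ and $\mathcal E=E/A^2<0$. The normalized radial function obeys

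$$u''=\left[\frac{\ell(\ell+1)}{r^2}-\frac{2\zeta g}{r}-2\mathcal E\right]u .\tag{8}$$

Let $J=\int_0^rr'S(r')\,dr'$, so that $S=rC+qJ$. We have $\partial_qC=-rS/2$ and $\partial_qS=-J/2$. Along the density axis,

$$n\frac{dq}{dn}=-\frac{1-q^2}{12},\qquad \frac{d\ln A}{dq}=-\frac{7-q}{2(1-q^2)} .$$

The Hellmann–Feynman theorem then yields

$$n\frac{dE}{dn}=\frac{ZA(1+q)}{48}\langle W\rangle,\qquad W=e^{-r}\left[(5+q)(C+S)-(1-q^2)\frac Jr\right],\tag{9}$$

where $\langle F\rangle=\int_0^\infty Fu^2dr$.

Multiply (8) by $ru$ and by $r^2u'$, and integrate. With $K=\frac12\int ru'^2dr$, the results are

$$\zeta\langle g\rangle=K+|\mathcal E|\langle r\rangle+\tfrac12\ell(\ell+1)\langle r^{-1}\rangle,\qquad \zeta\langle g+rg'\rangle=2|\mathcal E|\langle r\rangle-2K .$$

Consequently $\langle(5+q)g+trg'\rangle>0$ whenever $0\le t\le(5+q)/3$. Subtracting this from $\langle W\rangle$ gives

$$\langle W\rangle>(1+q)\langle e^{-r}R\rangle,\qquad R=\frac{5+q}2S+\frac t2\,r(C+S)-(1-q)\frac Jr .\tag{10}$$

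**Step 2: the case $\Gamma\le1$.** Write $q=-\nu^2$ with $0\le\nu<1$. Then $S$ is convex, so $J\le r^2S/3$. Also $C\ge\nu S$, and therefore

$$(1-q)\frac Jr\le(1+\nu)\frac{rS}3\le\frac{r(C+S)}3 .$$

Taking $t=2/3$ makes $R>0$, which proves (i).

**Step 3: a sufficient condition for $\Gamma>1$.** Put $c=q^{-1/2}>1$ and $x=r/c$. We claim that *the level rises if $u^2/r$ is nonincreasing for $r\ge1.8c$.*

Call a function $\varphi(x)$ *$c$-good* if $\varphi\ge0$ on $[0,1.8]$ and

$$\int_{1.8}^Xx\varphi(x)e^{-cx}dx\ge0\quad\text{for all }X\ge1.8 .$$

Such functions form a convex cone. By the second mean value theorem, the inequality survives multiplication of the integrand by a nonnegative nonincreasing function. Hence a $c_0$-good function is $c$-good for all $c\ge c_0$. For the same reason, the claim follows from (10) once $R$ is $c$-good.

Let $j(x)=\sin x/x-\cos x$, so that $J/r=c^2j$. For $c\le2$ take $t=0$. Then $R$ is a positive multiple of

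$$\sin x-\gamma j,\qquad \gamma(c)=\frac{2c(c^2-1)}{5c^2+1}.$$

The function $\gamma$ increases, with $\gamma(1.35)<0.22$, $\gamma(1.7)<0.42$ and $\gamma(2)=4/7$. For $c\ge2$ take $t=5(1-q)/3$. Then

$$R=\frac3c\sin x+\frac56\left(c-\frac1c\right)(3\sin x+x\cos x)+(c^2-1)\left(\frac56x\sin x-j\right).$$

It suffices to show that the six functions in Table I are $c_0$-good.

Each of them is nonnegative on $[0,1.8]$ and changes sign just once in $(1.8,X_0]$. Indeed:

- On $(0,\pi)$ the ratio $\varphi/\sin x$ is concave, nonnegative at $0$ and positive at $1.8$.
- On $[\pi,3\pi/2]$ the sine and cosine terms are both nonpositive.
- On $[3\pi/2,X_0]$ the negative sine term dominates, because $|\tan x|>0.99$ up to $5.5$ and $|\tan x|>3.3$ up to $5$.

Write $x\varphi=\operatorname{Im}[P(x)e^{ix}]$. For $\sin x-\gamma j$ the polynomial is $P=(1+i\gamma)x-\gamma$. For the last two rows it is $ix^2+3x$ and $\frac56x^2+ix-1$. The tail integral is

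$$M(X)=\int_X^\infty x\varphi e^{-c_0x}dx=\operatorname{Im}\left[e^{-(c_0-i)X}\sum_{m\ge0}\frac{P^{(m)}(X)}{(c_0-i)^{m+1}}\right].\tag{11}$$

Replacing every factor, and every coefficient of $P$, by its modulus gives a bound $B(X)\ge|M(X)|$ that decreases for $X\ge2$.

Table I shows that $M(1.8)>B(X_0)$ in every row. Thus $M(1.8)-M(X)>0$ for $X\ge X_0$. The sign pattern gives $M(1.8)-M(X)\ge0$ on $[1.8,X_0]$ as well. This proves the claim.

**Table I.** Values from (11), with $M$ rounded down and $B$ rounded up.

| $\varphi$ | $c_0$ | $X_0$ | $e^{1.8c_0}M(1.8)$ | $e^{1.8c_0}B(X_0)$ |
|---|---|---|---|---|
| $\sin x$ | 1 | 5.5 | 0.558 | 0.109 |
| $\sin x-0.22j$ | 1 | 5.5 | 0.131 | 0.116 |
| $\sin x-0.42j$ | 1.35 | 5.5 | 0.063 | 0.029 |
| $\sin x-\frac47j$ | 1.7 | 5.5 | 0.020 | 0.008 |
| $3\sin x+x\cos x$ | 2 | 5 | 0.336 | 0.035 |
| $\frac56x\sin x-j$ | 2 | 5 | 0.121 | 0.024 |

**Step 4: verifying the condition.** Let $\theta=\operatorname{arccot}c$. The zeros of $g$ are $r_m=c(m\pi-2\theta)$, and $g=se^{-r}S(r_1-r)$. Define

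$$I=\int_{1.8c}^\infty\max(g,0)\,dr .$$

Suppose that $u^2/r$ is not nonincreasing beyond $1.8c$. It then has a positive local maximum at some $b>1.8c$, where $u'(b)=u(b)/2b$. Put

$$Q=\int_b^\infty u'^2dr+\frac{u(b)^2}{2b}.$$

Cauchy–Schwarz gives $u(r)^2\le(r+b)Q\le2rQ$ for $r\ge b$. Multiplying (8) by $u$ and integrating over $(b,\infty)$ gives

$$Q<2\zeta\int_b^\infty\frac{gu^2}{r}dr\le4\zeta IQ .$$

Therefore **every level rises if $4\zeta I\le1$.**

To estimate $I$, set $\delta=\max(r_1-1.8c,0)$ and $h(\delta)=\delta-1+e^{-\delta}$. In the first well use $S(r_1-r)\le r_1-r$. Each later positive lobe contributes $(e^{-r_m}+e^{-r_{m+1}})/2$, because $g''+2g'+2sg=0$. Hence

$$I\le se^{-1.8c}h(\delta)+\frac{e^{-r_2}}{2(1-e^{-\pi c})} .\tag{12}$$

As $c$ grows, $\delta$ and $c\theta$ increase, while $s$ and the last term decrease. There are three ranges.

- For $c\le1.26$ we have $\delta=0$, and $sI<0.0047$.
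- For $1.26\le c\le1.6$ we have $\delta<0.3591$, so $sI<0.665\times0.1036\times0.0575+0.00083<0.0048$.
- For $c\ge1.6$ we have $2c\theta>1.787$, so $1.8c\ge\frac43(\delta+1.787)$. The function $e^{-4\delta/3}h(\delta)$ peaks where $7(1-e^{-\delta})=4\delta$, at $\delta\simeq1.247$, with value below $0.102$. Thus $sI<0.484\times0.102\times0.0924+0.0001<0.0048$.

So $\zeta\le52s$ implies $4\zeta I<1$, which proves (ii).

For (iii), note that $e^{-r}(C+S)\le e^{-r}(1+r)\le1$. Then (3) gives $g\ge1-sr$. Min–max comparison with the Coulomb problem, at fixed $\ell$, yields

$$\mathcal E\le-\frac{\zeta^2}{2N^2}+\zeta s\le-0.04\,\zeta s .$$

On the other hand, $g/r<0.04s$ for $r\ge1.8c$. In the first well $g/(sr)\le e^{-1.8c}\delta/(1.8c)$, which is below $0.02$ for $c\le1.8$ and below $0.03$ for $c\ge1.8$. In later wells $g/(sr)\le e^{-r_2}/r_2<0.002$.

The whole region $r\ge1.8c$ is therefore classically forbidden. There $u^2$ is convex and integrable, hence decreasing, and Step 3 applies. ∎

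### D. Levels that have a valley

**Theorem 4.** *Fix $Z>0$ and $\lambda>0$. For every sufficiently large $N$, the energy of the $Ns$ level, as a function of $n$, has a local maximum followed by a lower local minimum. Both lie below the continuum.*

*Proof.* Take $q\in[5/7,1]$, which corresponds to $\Gamma\ge6$ together with its limit. All estimates below are uniform on this compact interval.

The function $U=-g/r$ is negative and increasing on $(0,r_1)$, and positive on $(r_1,r_2)$. On $[r_1,\infty)$ it has a unique absolute minimum $U_*<0$, at a point $r_*\in(r_2,r_3)$. There $g'=g/r$, or equivalently $\cot(x+2\theta)=c+1/x$. It follows that $4.7<r_*<c(2\pi-\theta)<6.61$.

*The outer well deepens with density.* Equations (3) and (9) give the identity

$$\tfrac12q(1+q)\,rW=(1-q^2)(r+1)g-[(7q-1)r-2(1-q)]\,g' .$$

At $r_*$, the right side divided by $g(r_*)>0$ equals

$$(1-q^2)(r_*+1)-(7q-1)+\frac{2(1-q)}{r_*}<3.73-4+0.13<0 .$$

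Thus $W(r_*)<0$.

*Localization.* Choose an interval of length $2\rho$ in $(r_1,r_2)$ on which $U\ge v>0$. Fix $0<\eta<|U_*|$ so small that $r_1\sqrt\eta<\rho\sqrt v$. Define $b<r_1$ by $U(b)=U_*+\eta$. We show that, for $\zeta$ above some $\zeta_0$, any s state whose last node is at $b$ has $\langle W\rangle<0$.

Normalize such a state on $(b,\infty)$ and take it positive there. It is the Dirichlet ground state of that half-line, with energy $\mathcal E^{\rm out}\ge\zeta U_*$. Trial functions supported near $r_*$ show that $\mathcal E^{\rm out}/\zeta\to U_*$ as $\zeta\to\infty$. Hence

$$\int_b^\infty(U-U_*)u^2dr\le\mathcal E^{\rm out}/\zeta-U_*\to0 .$$

The probability therefore concentrates at $r_*$. Since $W$ is bounded and continuous, $\int_b^\infty Wu^2dr\to W(r_*)$. It remains to show that $\int_0^bu^2dr\to0$.

For large $\zeta$ we have $\mathcal E^{\rm out}\le\zeta U(b)$, so $u$ is increasing and convex on $[b,r_2]$. Put $k=\sqrt{2\zeta v}$. Comparison with $u''=k^2u$ on the chosen interval gives

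$$1\ge\rho\,u'(b)^2\sinh^2(k\rho)/k^2 .$$

On $(0,b]$ use the Sonin function $\Sigma=u^2+u'^2/2G$, where $G=\zeta[U(b)+\eta-U]$. The function $G$ decreases and is at least $\zeta\eta$. Moreover $|G+\zeta U-\mathcal E^{\rm out}|\le2\zeta\eta$. Thus

$$\Sigma'\ge2uu'\,\frac{G+\zeta U-\mathcal E^{\rm out}}{G}\ge-2\sqrt{2\zeta\eta}\;\Sigma .$$

Since $\Sigma(b)=u'(b)^2/2\zeta\eta$, these two estimates imply

$$\int_0^bu^2dr\le\text{const}\times\exp\left[2\sqrt{2\zeta}\,(r_1\sqrt\eta-\rho\sqrt v)\right]\to0 .$$

*Placing the node.* As $n\to0$ at fixed $Z$, we have $q\to1$ and $\zeta\to\infty$. Choose $n_0$ so that $q\ge5/7$ and $\zeta>\zeta_0$ for all $n\le n_0$. Let $\mathcal E^{\rm in}_m$ be the $m$th Dirichlet eigenvalue on $(0,b)$.

At $n_0$ we have $\mathcal E^{\rm in}_{N-1}>\mathcal E^{\rm out}$ for all large $N$. At fixed $N$, the Coulomb singularity gives $\mathcal E^{\rm in}_{N-1}/\zeta\to-\infty$ as $n\to0$. By continuity there is a smallest density $n_N$ at which $\mathcal E^{\rm in}_{N-1}=\mathcal E^{\rm out}$.

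At $n_N$, join the two Dirichlet eigenfunctions with matching slopes. The result has $N-1$ nodes, the last at $b$. It is the $Ns$ state, and $dE/dn<0$ by (9).

For $n\le n_N$ both Dirichlet energies are negative, so the level is bound by min–max. It rises at small $n$ by Theorem 3(iii), and it reaches zero at a finite density by Theorem 2. It therefore has a local maximum below $n_N$ and a lower local minimum above $n_N$. ∎

The same argument works when $Z$ is varied at fixed density. Thus at every density with $\Gamma\ge6$, some level descends for a suitable real $Z$.

## IV. Analysis and Discussion

Reference [1] reports that the hydrogen 1s level falls between $4.45\times10^{21}$ and $1.28\times10^{23}\,\mathrm{cm^{-3}}$ in the cSE model. It reports similar intervals for the SE model and with exchange and correlation. Theorem 1 excludes all of them, and it confirms the monotonic behavior reported for $Z=2$. The turning point at $r_s\simeq7.13$, proposed there as a metal–insulator criterion, is not a property of the stated Hamiltonian.

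Table II lists the densities at which binding is actually lost, using (2), (4), (5) and (7). The quoted values of [1] all fall outside the allowed ranges. For cSE hydrogen the threshold satisfies $1.57<r_s<1.62$. These thresholds refer to one electron in a statically and linearly screened field, without Pauli blocking.

**Table II.** Mott densities in $\mathrm{cm^{-3}}$.

| Model | $Z=1$ | Ref. [1] | $Z=2$ | Ref. [1] |
|---|---|---|---|---|
| TF | $3.145\times10^{23}$ | $10^{21}$ | $2.013\times10^{25}$ | $10^{22}$ |
| cSE | $(3.84\text{–}4.14)\times10^{23}$ | $7.54\times10^{23}$ | $(2.13\text{–}2.17)\times10^{25}$ | $10^{23}$ |
| SE, $\lambda=1/3$ | $(3.84\text{–}6.69)\times10^{23}$ | $2.04\times10^{25}$ | $(2.13\text{–}2.48)\times10^{25}$ | $6.31\times10^{24}$ |
| SE, $\lambda=1$; RPA | $(3.84\text{–}20.2)\times10^{23}$ | – | $(2.13\text{–}3.61)\times10^{25}$ | – |

Excited levels cannot supply a valley at metallic densities either. In the cSE model $\kappa\Gamma=0.7351$, and the entire bound spectrum rises in each of these cases:

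- For every $Z$ when $n\ge1.75\times10^{22}\,\mathrm{cm^{-3}}$, because $\Gamma\le1$.
- For $Z\le280$ when $n\ge9\times10^{21}\,\mathrm{cm^{-3}}$, the electron density of cesium. Here $\Gamma<1.12$ and $A>0.85$. If $\Gamma>1$, then $c>4.2$ and (12) gives $I<7.5\times10^{-4}$, so $4\zeta I<1$.
- For $Z\le2$ when $n\ge2\times10^{17}\,\mathrm{cm^{-3}}$, by Theorem 3(ii).

The valleys of Theorem 4 have a different origin from the one proposed in [1]. A Rydberg electron moves into the outer well while that well is deepening with density. For light ions this happens only in a gas so dilute that the degenerate model requires very low temperatures.

Two questions remain open. We have not found the first $N$ at which a valley appears, only that it is at least 6. Nor have we decided whether levels can descend for $1<\Gamma<6$ when $Z>A/4I$.

## V. Conclusion

The 1s level of every hydrogen-like ion rises strictly with density in the TF, SE, cSE and Lindhard models, and the exchange-correlation correction of [1] does not change this. For the family (1), binding ends at a single Mott point, $k_M=\frac\pi4y_c^2Z^2+3\lambda/\pi+O(Z^{-2})$, and the first two terms are an upper bound for all $Z$. Within this family a level can descend only if $\Gamma>1$, $N\ge6$ and $52<Z/\Delta<2.08N^2$. For $\lambda>0$, every sufficiently high s level does descend somewhere. Stabilization valleys thus occur in the SE and cSE models as a Rydberg effect, and never in the ground state.

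## References

1. M. Akbari-Moghanjoughi, A. Abdikian and A. Phirouznia, arXiv:2002.10114 (2020).
2. N. F. Mott, Philos. Mag. **6**, 287 (1961).
3. J. Lindhard, K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. **28**, No. 8 (1954).
4. P. K. Shukla and B. Eliasson, Phys. Rev. Lett. **108**, 165007 (2012).
5. M. Akbari-Moghanjoughi, Phys. Plasmas **22**, 022103 (2015).
6. M. Bonitz, E. Pehlke and T. Schoof, arXiv:1205.4922 (2012).
7. J. P. Edwards, U. Gerber, C. Schubert, M. A. Trejo and A. Weber, arXiv:1706.09979 (2017).
8. A. K. Roy, arXiv:1904.11166.
9. N. Mukherjee, C. N. Patra and A. K. Roy, arXiv:2205.09531.
10. G. Bunker, *Critical Parameters for Screened Coulomb Potentials*, tables at gbxafs.iit.edu/criticalscreening (2026).
11. F. Z. Khaled, M. Moumni and M. Falek, arXiv:2607.19601 (2026).
12. T. Miyao, *Correlation inequalities for Schrödinger operators*, arXiv:1608.00648 (2016).
13. J. O. Hirschfelder, J. Chem. Phys. **33**, 1462 (1960).
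14. V. Bargmann, Proc. Natl. Acad. Sci. USA **38**, 961 (1952).
15. R. L. Hall and Q. D. Katatbeh, arXiv:math-ph/0208047 (2002).
16. P. F. Maldague, Surf. Sci. **73**, 296 (1978).
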